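\documentclass[pre,onecolumn,amsmath]{revtex4}
\usepackage{amssymb}

\begin{document}
\title{A sharp criterion for the prevalence of marginally unstable periodic orbits in billiards with scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almost every annular or mushroom billiard has infinitely many families of marginally unstable periodic orbits. Here we find a necessary and sufficient condition for such families to accumulate at the whispering gallery, for almost all parameters, when a scatterer of arbitrary shape is placed in a circular or elliptical billiard. We also obtain the asymptotic number of families of bounded period, with a power-saving error term. The transition from infinitely many to finitely many families occurs at logarithmic corrections to the size of the shadow of the scatterer, between two exponents that we show to be optimal. In particular, there are analytic convex scatterers with no such orbits at all for a set of parameters of positive measure.
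\end{abstract}

\maketitle

\section{Introduction}\label{sec.I}

Placing a scatterer inside an integrable billiard is one of the simplest ways of making regular and chaotic motion coexist. The annular~\cite{saito} and mushroom~\cite{bunimovich} billiards are standard examples. Orbits that stay close to the wall form a regular region, the whispering gallery, which ends at the critical caustic that touches the scatterer. Some periodic orbits cross this caustic and still miss the scatterer. These marginally unstable periodic orbits (MUPOs) come in one-parameter families and hold nearby trajectories for long times~\cite{amk}.

Altmann, Friedrich, Motter, Kantz, and Richter~\cite{afmkr} related MUPOs to rational approximations of the rotation number of the critical caustic. They showed that annular and mushroom billiards have infinitely many families for almost all parameters. They also stated that the argument covers any scatterer that induces chaos and touches the caustic at finitely many points. Later work concentrated on the exceptional parameters of the mushroom. Dettmann and Georgiou~\cite{dg} constructed a set of MUPO-free mushrooms of measure zero, Bunimovich~\cite{fine} gave another description of the MUPO-free parameters, and Dettmann~\cite{dettmann} studied the stickiness that remains. All these results rest on explicit inequalities for particular shapes. They do not say which scatterers make MUPOs prevalent, and to our knowledge no asymptotic count of the families has been given.

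In this paper we answer both questions for scatterers of {\em arbitrary} shape in circular and elliptical billiards. Each scatterer determines a sequence $u_q$, the depth to which an orbit of period $q$ can penetrate the critical caustic. We show that infinitely many families accumulate at the whispering gallery for almost all parameters {\em if and only if} $\sum_q\varphi(q)u_q$ diverges, where $\varphi$ is Euler's function. The partial sums of this series then count the families. We go on to determine how far this arithmetic condition is decided by geometry. Suppose that the scatterer blocks a fraction $\sqrt u\,\ln^{s+o(1)}(1/u)$ of the chords at depth $u$. Then MUPOs are prevalent for $s<1/2$, they are not prevalent for $s>1$, and both cases occur for every $s\in[1/2,1]$. It also follows that a finite number of contact points is neither necessary nor sufficient.

The sequence $u_q$ can be very irregular, so that the continued fraction arguments of Refs.~\cite{afmkr,dg} no longer suffice. We use instead the solution of the Duffin--Schaeffer conjecture by Koukoulopoulos and Maynard~\cite{km} and its quantitative form by Koukoulopoulos, Maynard, and Yang~\cite{kmy}. To estimate $u_q$ we adapt the second-moment method used by Alon, Berend, and Peres for dilations of subsets of the circle~\cite{dilations}.

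Section~\ref{sec.II} derives the condition for the existence of a family. The criterion and the counting law are proved in Sec.~\ref{sec.III}, and the geometric thresholds in Sec.~\ref{sec.IV}. Section~\ref{sec.V} treats specific billiards, and Sec.~\ref{sec.VI} contains the conclusions. We write $x\lesssim y$ for $x=O(y)$, and $x\asymp y$ when also $y\lesssim x$. Lebesgue measure is denoted by $|\cdot|$, and $\tau(q)$ is the number of divisors of $q$.

\section{Circular and elliptical billiards with scatterers}\label{sec.II}

Let $\Gamma_b$ be the ellipse with foci $(\pm c,0)$ and semi-minor axis $b>0$. Circles correspond to $c=0$. The scatterer $K$ is any compact set that has finitely many connected components, none of them a single point, and that is not contained in the segment between the foci. The critical caustic $\Gamma_a$ is the smallest $\Gamma_b$ that encloses $K$. The wall is $\Gamma_R$, and $R>a$ is the control parameter. For circles, varying $R$ is the same as rescaling the scatterer inside a fixed wall. As in Ref.~\cite{afmkr}, a MUPO is a periodic orbit of the empty billiard that crosses $\Gamma_a$ without touching $K$. Nothing is assumed about the orbits that hit $K$.

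We first recall the classical angle variable of the empty billiard~\cite{tabachnikov}. The tangent to $\Gamma_b$ with outer normal $e_\alpha=(\cos\alpha,\sin\alpha)$ is the line
\[
x\cdot e_\alpha=p_b(\alpha),\qquad p_b(\alpha)=\sqrt{b^2+c^2\cos^2\alpha},
\]
which we orient counterclockwise. Reflection at the wall preserves $b$ and the form $dp\wedge d\alpha=(b/p_b)\,db\wedge d\alpha$. It is therefore a rotation $\theta\mapsto\theta+\omega(b,R)$ in the variable
\[
\theta=\int_0^\alpha\frac{d\alpha'}{p_b(\alpha')}\bigg/\int_0^{2\pi}\frac{d\alpha'}{p_b(\alpha')}\ \in\ \mathbb R/\mathbb Z .
\]
This variable does not depend on $R$. The two tangents through the point $(0,R)$ have $\alpha=\pi/2\mp\beta$, where $\sin^2\beta=(R^2-b^2)/(R^2+c^2)$. Hence
\begin{equation}\label{eq.omega}
\omega(b,R)=\frac{\int_0^\beta w(y)\,dy}{2\int_0^{\pi/2}w(y)\,dy},\qquad w(y)=(b^2+c^2\sin^2y)^{-1/2}.
\end{equation}
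We set
\begin{equation}
\lambda=\omega(a,R),\qquad \kappa=-\partial_b\omega(a,R).
\end{equation}
By Eq.~(\ref{eq.omega}), $R\mapsto\lambda$ is a diffeomorphism of $(a,\infty)$ onto $(0,1/2)$. Moreover, $\partial_b\omega<0$. Indeed $\partial_b\beta<0$, and at fixed $\beta$ the ratio in Eq.~(\ref{eq.omega}) cannot increase with $b$, because $\partial_b\ln w$ is nondecreasing in $y$. Thus $\kappa>0$, and the Jacobian of each periodic orbit with caustic $\Gamma_b$ is a nontrivial shear. For circles, $\cos\pi\lambda=a/R$ and $\kappa=1/(\pi\sqrt{R^2-a^2})$.

We call $u=a-b$ the {\em depth} of a chord. For $x\in K$ let $D_x(u,\theta)=p_{a-u}(\alpha)-x\cdot e_\alpha$, where $\alpha$ is the normal angle of the chord $(u,\theta)$. The {\em shadow} of the scatterer is the closed set
\begin{equation}
H(u)=\{\theta:\ D_x(u,\theta)\le0\ \text{for some }x\in K\},\qquad 0\le u\le u_* .
\end{equation}
We take $u_*\le a/2$ so small that the caps cut from $\Gamma_a$ by these chords have smaller diameter than every component of $K$. A component that reaches into a cap then meets its chord, so $H(u)$ is exactly the set of chords that touch $K$. The nonempty set $H(0)$ parameterizes the contact points of $K$ and $\Gamma_a$. After decreasing $u_*$, the shadow has two properties:
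\begin{itemize}
\item[({\it i})] $H(u)$ increases with $u$.
\item[({\it ii})] There is a constant $A\ge1$ such that, whenever $Au\le u_*$, the set $H(Au)$ contains all points within distance $\sqrt u$ of $H(u)$.
\end{itemize}

To prove them, consider $G_x(\alpha)=p_a(\alpha)-x\cdot e_\alpha$. This function is nonnegative and has a bounded second derivative, uniformly in $x\in K$. Therefore $|G_x'|\lesssim\sqrt{G_x}$, and $\sqrt{G_x}$ is uniformly Lipschitz. Since $p_a-p_{a-u}\asymp u$, the inequality $D_x(u,\theta)\le0$ implies $G_x(\alpha)\lesssim u$. At any zero of $D_x$ we thus have
\[
\partial_uD_x=-b/p_b+[G_x'(\alpha)+O(u)]\,\partial_u\alpha=-b/p_b+O(\sqrt u)<0 .
\]
So $D_x$ cannot return to positive values as $u$ grows, which is ({\it i}). Next, let $D_x(u,\theta)\le0$, $|\theta'-\theta|\le\sqrt u$, and $u\le u'\le u_*$. The normal angle $\alpha'$ of $(u',\theta')$ differs from $\alpha$ by $O(\sqrt u+u')$. The Lipschitz bound gives
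\[
D_x(u',\theta')\le C_1(u+u'^2)-C_2u'
\]
with positive constants $C_1,C_2$. The right side is nonpositive for $u'=Au$ if $A\ge2C_1/C_2$ and $u_*\le C_2/(2C_1)$. This is ({\it ii}).

An orbit with rotation number $\eta/q$, in lowest terms, consists of the chords $\theta+j/q$, $0\le j<q$. We define
\begin{equation}\label{eq.uq}
u_q=\sup\{u\in[0,u_*]:\ \text{for some $\theta$, no point $\theta+j/q$ lies in }H(u)\},
\end{equation}
with $u_q=0$ if the set is empty. These numbers are independent of $R$. By ({\it ii}), $H(A/q^2)$ contains an arc of length $2/q$ whenever $A/q^2\le u_*$. Hence, for all $q$,
\begin{equation}\label{eq.bound}
u_q\le A/q^2 .
\end{equation}
Missing $K$ is an open condition in $(u,\theta)$. Together with ({\it i}), this shows that an orbit of period $q$ at depth $0<u<u_*$ can miss $K$ exactly when $u<u_q$, and that it then does so for an interval of $\theta$. The family of MUPOs $(q,\eta)$ therefore exists at such a depth if and only if
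\begin{equation}\label{eq.cond}
0<\frac\eta q-\lambda<\omega(a-u_q,R)-\omega(a,R)=\kappa u_q+O(u_q^2).
\end{equation}
We denote by $N(Q)$ the number of coprime pairs $(q,\eta)$ with $q\le Q$ that satisfy Eq.~(\ref{eq.cond}). By Eq.~(\ref{eq.bound}), the choice of $u_*$ affects only finitely many periods.

In a circular billiard, $N$ counts all but finitely many of the families in the whole phase space, under a mild condition. It suffices that the component of $K$ through some contact point $x_0$ contain a point $x_1$ off the ray from the center through $x_0$. For each $b\in[0,a-u_*]$, some line $x\cdot e_\alpha=b$ then strictly separates $x_0$ from $x_1$. This is clear for $b=0$. For $b>0$, one of the two such lines through $x_0$ misses $x_1$, and we perturb it. By compactness, $K$ blocks an arc of $\alpha$ whose length is bounded below uniformly in $b$. This bounds the period of any MUPO of depth at least $u_*$.

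\section{Number of families of MUPOs}\label{sec.III}

We now show that $N$ is governed by
\begin{equation}
\Psi(Q)=\sum_{q\le Q}\varphi(q)\,u_q .
\end{equation}
The following statements hold for every scatterer.

{\bf (A)} {\em If $\Psi(\infty)=\infty$, then for almost every $R$ and every $\varepsilon>0$,}
\begin{equation}\label{eq.main}
N(Q)=\kappa\,\Psi(Q)+O\big(\Psi(Q)^{2/3+\varepsilon}\big)\qquad(Q\to\infty).
\end{equation}

{\bf (B)} {\em If $\Psi(\infty)<\infty$, then $N(\infty)$ is finite for almost every $R$. The set of $R$ with $N(\infty)=\infty$ has Hausdorff dimension}
\begin{equation}\label{eq.dim}
\sigma=\inf\Big\{s>0:\ \sum_q\varphi(q)\,u_q^s<\infty\Big\}.
\end{equation}

The input for (A) is Theorem~2 of Ref.~\cite{kmy}. Let $\psi:\mathbb N\to[0,1/2]$ have finite support, and let $\lambda$ be uniform in $[0,1]$. The number $Y(\lambda)$ of reduced fractions with $|\eta/q-\lambda|<\psi(q)/q$ has mean $\bar Y=2\sum_q\varphi(q)\psi(q)/q$, and the theorem states that
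\begin{equation}\label{eq.kmy}
\int_0^1(Y-\bar Y)^2\,d\lambda\lesssim\bar Y+\bar Y^{1+\varepsilon},
\end{equation}
with a constant that depends only on $\varepsilon$. Condition~(\ref{eq.cond}) differs from this in two ways: it is one-sided, and its tolerance depends on $\lambda$. We treat these in turn.

{\em One-sided approximations.} Fix an integer $T\ge1$ and $0<\varepsilon<1$. Let $0<t\le T$, and let $\mathcal Q$ be a finite set of periods with $u_q>0$. The constants below do not depend on $t$ or $\mathcal Q$. For an integrable function $F$ on $\mathbb R$, put
\[
S_F(\lambda)=\sum_{q\in\mathcal Q}\ \sum_{\eta\in\mathbb Z,\ \gcd(\eta,q)=1}F\Big(\frac{\eta/q-\lambda}{t\,u_q}\Big),\qquad M=t\sum_{q\in\mathcal Q}\varphi(q)u_q .
\]
The function $S_F$ has period $1$ and mean $M\int F$. Its standard deviation is a seminorm in $F$, which we denote by $\|F\|_*$. Let $W=(2+M)^{1/2+\varepsilon}$.

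When $F$ is the indicator of $(-y,y)$, Eq.~(\ref{eq.kmy}) applies with $\psi(q)=ytqu_q$ to the periods $q\ge2ATy$, because of Eq.~(\ref{eq.bound}). By M\"obius inversion, the contribution of each smaller period differs from its mean by $O(\tau(q))$. Thus $\|1_{(-y,y)}\|_*\lesssim(1+y)^{3/2}W$. An even, absolutely continuous $F$ that vanishes at infinity equals $-\int_0^\infty F'(y)1_{(-y,y)}\,dy$. For such $F$, Minkowski's inequality gives
\begin{equation}\label{eq.even}
\|F\|_*\lesssim W\int_0^\infty|F'(y)|\,(1+y)^{3/2}\,dy .
\end{equation}

Odd functions are reduced to even ones by the Hilbert transform $F\mapsto\widetilde F$, which multiplies $\hat F(\xi)=\int F(y)e^{-2\pi i\xi y}dy$ by $-i\,\mathrm{sgn}\,\xi$. For integer $v$,
\[
\int_0^1S_F(\lambda)e^{2\pi iv\lambda}\,d\lambda=\sum_{q\in\mathcal Q}tu_q\,\hat F(v\,tu_q)\sum_{\eta\bmod q,\ \gcd(\eta,q)=1}e^{2\pi iv\eta/q}.
\]
Replacing $F$ by $\widetilde F$ multiplies every term by the same factor $-i\,\mathrm{sgn}\,v$. By Parseval's identity, $\|\widetilde F\|_*=\|F\|_*$ whenever both functions are integrable.

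Let $\zeta=1/(2+M)$. Take the trapezoids $F_-\le1_{(0,1)}\le F_+$ with ramps of width $\zeta$ and integrals $\int F_\pm=1\pm\zeta$. Their even parts have seminorm $O(W)$ by Eq.~(\ref{eq.even}). Let $G$ be the odd part of either one. It is Lipschitz, bounded by $1$, supported in $[-2,2]$, and has integral zero. So $\widetilde G$ is even and locally absolutely continuous, with $\widetilde G=O(y^{-2})$ and $\widetilde G'=O(|y|^{-3})$ for $|y|\ge4$. The derivative $G'$ is a combination, with coefficients $\pm1/2$, of four functions $\zeta^{-1}1_{[z,z+\zeta]}$. Their Hilbert transforms are
\[
\frac1{\pi\zeta}\ln\Big|\frac{y-z}{y-z-\zeta}\Big| ,
\]
so that $\int_0^4|\widetilde G'|\lesssim\ln(1/\zeta)$. Equation~(\ref{eq.even}) now gives $\|G\|_*=\|\widetilde G\|_*\lesssim W\ln(1/\zeta)$, and the same bound follows for $\|F_\pm\|_*$. The one-sided count $S_{1_{(0,1)}}$ lies between $S_{F_-}$ and $S_{F_+}$, whose means differ from $M$ by less than $1$. Renaming $\varepsilon$, we obtain
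\begin{equation}\label{eq.var}
\int_0^1\big(S_{1_{(0,1)}}-M\big)^2\,d\lambda\lesssim(2+M)^{1+\varepsilon}.
\end{equation}

{\em Uniformity in the tolerance.} Let $S(t,Q)$ count the reduced fractions with $q\le Q$ and $0<\eta/q-\lambda<tu_q$, and put $\Delta(t,Q)=S(t,Q)-t\Psi(Q)$. We use the standard dyadic argument~\cite{harman}, with an additional grid in $t$. Since $\varphi(q)u_q\le A$ and $\Psi$ diverges, there are $0=Q_0<Q_1<\cdots$ with $1\le\Psi(Q_{k+1})-\Psi(Q_k)\le1+A$. Every interval $(0,k]$ with $k\le2^m$ is a disjoint union of at most $m+1$ dyadic intervals. Applying Eq.~(\ref{eq.var}) to the block of periods that belongs to each dyadic interval, and using the Cauchy--Schwarz inequality, we find
\[
\int_0^1\max_{k\le2^m}\Delta(t,Q_k)^2\,d\lambda\lesssim m\sum_{i=0}^m2^{m-i}\,2^{i(1+\varepsilon)}\lesssim m^2\,2^{m(1+\varepsilon)}.
\]
Let $t$ run over the $O(2^{m/3})$ multiples of $2^{-\lceil m/3\rceil}$ in $(0,T]$. The set of $\lambda$ where $|\Delta(t,Q_k)|>2^{m(2/3+\varepsilon)}$ for some such $t$ and some $k\le2^m$ has measure $O(m^22^{-m\varepsilon})$. By the Borel--Cantelli lemma, almost every $\lambda$ lies in only finitely many of these sets. As $S$ is nondecreasing in both arguments, passing to intermediate $t$ and $Q$ costs $O(2^{2m/3})$. Hence, for almost every $\lambda$ and all $T$ and $\varepsilon$,
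\begin{equation}\label{eq.unif}
\sup_{0\le t\le T}|\Delta(t,Q)|=O\big(\Psi(Q)^{2/3+\varepsilon}\big).
\end{equation}

Fix such a $\lambda\in(0,1/2)$ and take $T>\kappa$. For $q>\Psi(Q)^{1/2}$ we have $u_q\le A/\Psi(Q)$. The right side of Eq.~(\ref{eq.cond}) then lies between $t_-u_q$ and $t_+u_q$, where $t_\pm=\kappa\pm C/\Psi(Q)$ for a constant $C$. Each smaller period contributes $O(1)$ to $N$ and to $S$. So $N(Q)$ lies between $S(t_-,Q)$ and $S(t_+,Q)$, up to $O(\Psi(Q)^{1/2})$, and Eq.~(\ref{eq.unif}) proves (A).

{\em The convergent case.} Restrict $\lambda$ to a compact interval $J\subset(0,1/2)$. There the right side of Eq.~(\ref{eq.cond}) lies between $\kappa_0u_q$ and $\kappa_1u_q$, with positive constants $\kappa_0,\kappa_1$. The parameters with a family of period $q$ are thus covered by $\varphi(q)$ intervals of length $\kappa_1u_q$. This gives the first assertion of (B), and the upper bound $\sigma$ on the dimension.

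For the lower bound, let $0<s<\sigma\le1$. Consider the intervals of radius $\rho_q=\kappa_0u_q/4>0$ centered at $\eta/q-2\rho_q$. Their points in $J$ satisfy Eq.~(\ref{eq.cond}). If their radii are enlarged to $\rho_q^s$, then for large $q$ they contain the intervals of radius $\rho_q^s/2$ about $\eta/q$. By Ref.~\cite{km}, almost every real number lies in infinitely many intervals of radius $r_q$ about reduced fractions $\eta/q$ whenever $\sum\varphi(q)r_q=\infty$. This holds for $r_q=\rho_q^s/2$. Now apply the mass transference principle~\cite{bv}: if the enlarged intervals cover almost every point infinitely often, then the points covered infinitely often by the original ones have infinite $s$-dimensional Hausdorff measure in every interval. The dimension is therefore at least $s$, which completes the proof of (B).

\section{Thresholds for prevalence}\label{sec.IV}

We next ask how much can be decided from the size of the shadow alone. Put
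\begin{equation}
n(u)=|H(u)|/\sqrt u .
\end{equation}
By ({\it ii}), $n$ is bounded away from zero. It is bounded above for annular and mushroom billiards, and it may be read as an effective number of contact points. We prove the following statements, in which $u\to0$.

{\bf (C)} {\em If $n(u)\lesssim\ln^{1/2}(1/u)$, then $\Psi(\infty)=\infty$.}

{\bf (D)} {\em If $n(u)\gtrsim\ln^s(1/u)$ for some $s>1$, then $\Psi(\infty)<\infty$. If merely $n(u)\to\infty$, then $\Psi(Q)=o(\ln Q)$.}

{\bf (E)} {\em For each $s\in[1/2,1]$ there are two convex scatterers in the circular billiard with $n(u)=\ln^{s+o(1)}(1/u)$, one with $\Psi(\infty)<\infty$ and the other with $\Psi(\infty)=\infty$.}

The last statement shows that the exponents $1/2$ and $1$ cannot be improved.

{\em Small shadows.} If $q|H(u)|<1$, the sets $H(u)-j/q$ do not cover the circle, so $u_q\ge u$. Under the hypothesis of (C), this applies for large $q$ to $u=\chi/(q^2\ln q)$, with a small constant $\chi>0$. Since $\sum\varphi(q)/(q^2\ln q)$ diverges, (C) follows.

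{\em Large shadows.} A large shadow can still let orbits of particular periods through. We show that such periods are rare. Let $X$ be large, let $L\ge4$ be an integer, and put $u=(LX)^{-2}$. Denote by $B_L$ the number of $q\in[X,2X)$ with $u_q>Au$. Let $\nu$ be normalized Lebesgue measure on $H(u)$.

For each of these $q$ there is a $\theta_0$ such that all points $\theta_0+j/q$ lie outside $H(Au)$. By ({\it ii}), they are farther than $\sqrt u$ from $H(u)$. Since $q\sqrt u\ge1/L$, the dilated set $qH(u)$ misses the closed arc $I$ of length $2/L$ centered at $q\theta_0$. Selberg's minorant~\cite{montgomery} is a trigonometric polynomial $P\le1_I$ of degree at most $L$ with $\int(1_I-P)=1/(L+1)$. Its mean is at least $1/L$, and its coefficients have modulus at most $3/L$. Therefore
\[
0\ge\int P(q\theta)\,d\nu(\theta)\ge\frac1L-\frac6L\sum_{k=1}^L|\hat\nu(kq)| ,
\]
and the Cauchy--Schwarz inequality gives $\sum_{k=1}^L|\hat\nu(kq)|^2\ge1/(36L)$. Summing over $q$,
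\begin{equation}\label{eq.BL}
B_L\le36L\sum_{1\le v\le2LX}\tau_L(v)\,|\hat\nu(v)|^2 ,
\end{equation}
where $\tau_L(v)$ counts the divisors of $v$ up to $L$.

We control $\tau_L$ through its high moments, a device familiar from the work of Bourgain~\cite{bourgain}. For a fixed integer $m\ge3$, the divisor bound $\tau(l)^m\lesssim l^{1/m}$ yields
\[
\sum_{v\le V}\tau_L(v)^m\le\sum_{k_1,\dots,k_m\le L}\frac V{\mathrm{lcm}(k_1,\dots,k_m)}\le V\sum_{l\le L^m}\frac{\tau(l)^m}l\lesssim VL .
\]
We also have $|\hat\nu|\le1$ and $\sum_v|\hat\nu(v)|^2=1/|H(u)|=LX/n(u)$. H\"older's inequality in Eq.~(\ref{eq.BL}) now gives
\begin{equation}\label{eq.rare}
B_L\lesssim L\,(L^2X)^{1/m}\Big(\frac{LX}{n(u)}\Big)^{1-1/m}\le X\,L^{2+1/m}\,n_X^{-1+1/m},
\end{equation}
where $n_X$ is the infimum of $n$ over $(0,X^{-2}]$.

Let $L$ run through $4,8,\dots,L_0$, where $L_0$ is the least power of two not below $\max(4,n_X)$. Assign each $q\in[X,2X)$ to the first $L$ for which $u_q>A/(LX)^2$. Then $u_q\le16A/(LX)^2$, where for $L=4$ we use Eq.~(\ref{eq.bound}). By Eq.~(\ref{eq.rare}), the periods assigned to $L$ contribute $O(L^{1/m}n_X^{-1+1/m})$ to $\Psi$. The unassigned periods contribute $O(L_0^{-2})$. Since $L_0\asymp n_X$, we conclude that
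\begin{equation}\label{eq.block}
\sum_{X\le q<2X}\varphi(q)u_q\lesssim n_X^{-1+2/m}.
\end{equation}
Take $X=2^j$ and sum over $j$. If $n_X\gtrsim j^s$ with $s>1$, the sum converges once $m$ is large enough. If $n_X\to\infty$, its terms tend to zero. This proves (D).

{\em Optimality of the exponents.} In the circular billiard $\theta=\alpha/2\pi$. Let $h(\alpha)=\max_{x\in K}x\cdot e_\alpha$ be the support function of $K$, and put $f(\theta)=a-h(2\pi\theta)$. Then, for small $u$ and large $q$,
\begin{equation}\label{eq.circle}
H(u)=\{f\le u\},\qquad u_q=\max_\theta\min_jf(\theta+j/q).
\end{equation}
If $f$ is even and increasing on $[0,1/2]$, this reduces to $u_q=f(1/2q)$.

Fix $s\in[1/2,1]$. For the first scatterer in (E), take such an $f$ of class $C^2$ with
\[
f(\theta)=\frac{\chi\,\theta^2}{\ln^{2s}(1/|\theta|)\,[\ln\ln(1/|\theta|)]^2}
\]
near $0$. Multiplying $f$ by a small constant makes $h+h''>0$, so that $h$ is the support function of a strictly convex body. Here $n(u)\asymp\ln^s(1/u)\ln\ln(1/u)$, and $\varphi(q)u_q\lesssim1/[q\ln q\,(\ln\ln q)^2]$ is summable.

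The second scatterer touches the caustic along a Cantor set. For $l\ge1$ let
\[
z_l=l+2+\lceil2\log_2l\rceil,\qquad Z_l=z_1+\dots+z_l,\qquad m_l=\lceil2^{Z_l/s}\rceil .
\]
Then $Z_l\sim l^2/2$. Since $s\le1$, we have $m_1\ge8$ and $m_{l+1}\ge2^{z_{l+1}-1}m_l$, which gives $m_l+z_{l+1}\le m_{l+1}/2$. Define the compact set
\[
E=\Big\{\sum_{l\ge1}k_l\,2^{-m_l}:\ k_l\in\{0,1,\dots,2^l-1\}\Big\}.
\]
The terms of each sum occupy disjoint blocks of binary digits. Let $K$ be the convex hull of the discs of radius $r$ centered at $\delta e_{2\pi\theta}$, $\theta\in E$, where $r,\delta>0$. Then $a=r+\delta$ and $f(\theta)=\delta[1-\cos(2\pi\,\mathrm{dist}(\theta,E))]$. Thus $H(u)$ is the $y$-neighborhood of $E$, with $y\asymp\sqrt u$.

For each $l$, the set $E$ contains $2^{l(l+1)/2}$ multiples of $2^{-m_l}$ and is covered by the same number of arcs of length $2^{-m_l}$. For $2^{-m_{l+1}}\le y\le2^{-m_l}$ it follows that
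\[
2^{l(l+1)/2}\,y\le|H(u)|\le3\cdot2^{(l+1)(l+2)/2}\,y .
\]
In this range $\log_2\ln(1/u)\sim l^2/(2s)$, so $n(u)=\ln^{s+o(1)}(1/u)$.

Call $q$ resonant if its binary digits of weight $2^i$ vanish for $m_l-z_l\le i<m_l$ and every $l$. The fractional part of $q2^{-m_l}$ is then less than $2^{-z_l}\le2^{-l}/(4l^2)$. As $\sum_l1/(4l^2)<1/2$, we get $qE\subset[0,1/2]$ modulo $1$. If $q\theta=3/4$, all points $\theta+j/q$ are at distance at least $1/(4q)$ from $E$. So $u_q\gtrsim q^{-2}$ for resonant $q$.

For $m_l\le i<m_{l+1}-z_{l+1}$, the interval $[2^i,2^{i+1})$ contains $2^{i-Z_l}$ resonant integers. Each has $\varphi(q)\gtrsim q/\ln\ln q\gtrsim q/l^2$, so together they contribute $\gtrsim2^{-Z_l}/l^2$ to $\Psi$. There are at least $m_{l+1}/2\ge2^{Z_{l+1}-1}$ such values of $i$. Their total contribution is $\gtrsim2^{z_{l+1}}/l^2$, which is unbounded. Hence $\Psi(\infty)=\infty$, and (E) is proved.

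\section{Specific billiards}\label{sec.V}

Consider first finitely many nondegenerate contacts in a circle or an ellipse. Let $f(\theta)=p_a(p_a-h)/a$, evaluated at the normal angle of the chord $(0,\theta)$. For circles this is the function $f$ used above. Assume that $f$ vanishes only at $\theta_1,\dots,\theta_k$, with $f(\theta)\sim\gamma_i(\theta-\theta_i)^2$ and $\gamma_i>0$. This covers polygons, and smooth scatterers that are more curved than the caustic where they touch it.

Since $p_a-p_{a-u}=au/p_a+O(u^2)$, the shadow is given by $f(\theta+O(u))\le u+O(u^2)$. It therefore lies between two unions of arcs centered at the $\theta_i$, with half-lengths $[1\pm o(1)]\sqrt{u/\gamma_i}$. Equation~(\ref{eq.uq}) gives
\[
q^2u_q=g(q\theta_1,\dots,q\theta_k)+o(1),\qquad g(y_1,\dots,y_k)=\max_z\min_i\gamma_i\,\mathrm{dist}(z-y_i,\mathbb Z)^2 .
\]
The function $g$ is continuous and positive on the torus. By the Kronecker--Weyl theorem, $g(q\theta_1,\dots,q\theta_k)$ has a mean value $g_d$ as $q$ runs through the multiples of $d$. We insert $\varphi(q)/q=\sum_{d|q}\mu(d)/d$, where $\mu$ is the M\"obius function, and sum by parts. Statement (A) then yields, for almost every $R$,
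\begin{equation}\label{eq.log}
N(Q)\sim\kappa\,\bar g\,\ln Q,\qquad\bar g=\sum_{d\ge1}\frac{\mu(d)}{d^2}\,g_d\ \ge\ \frac6{\pi^2}\min g>0 .
\end{equation}
By contrast, infinitely many contact points force $n(u)\to\infty$, by ({\it ii}). In that case (A), (B), and (D) give $N(Q)=o(\ln Q)$ for almost every $R$.

In the annular billiard, $K$ is a disc of radius $r$ displaced by $\delta>0$, and $a=r+\delta$. For large $q$ we have $u_q=\delta[1-\cos(\pi/q)]$, so $\Psi(Q)=3\delta\ln Q+O(1)$. By the last paragraph of Sec.~\ref{sec.II}, the total number of families of period at most $Q$ is
\begin{equation}\label{eq.annular}
\frac{3\delta}{\pi\sqrt{R^2-a^2}}\,\ln Q+O\big((\ln Q)^{2/3+\varepsilon}\big)
\end{equation}
for almost every $R$. By scaling and Fubini's theorem, this also holds for $R=1$ and almost every $(r,\delta)$. For this regular sequence $u_q$, the count is a one-sided analog of classical theorems of Erd\H os and Schmidt~\cite{classical}.

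The hat of a mushroom with stem half-width $a$ unfolds into a circle with a centered slit of length $2a$. Here $u_q=a[1-\cos(\pi/q)]$ for large even $q$, and $u_q=a[1-\cos(\pi/2q)]$ for large odd $q$. The even and odd parts of $\sum_{q\le Q}\varphi(q)/q^2$ are $(2/\pi^2)\ln Q+O(1)$ and $(4/\pi^2)\ln Q+O(1)$. So Eq.~(\ref{eq.annular}) holds with $\delta$ replaced by $a/2$.

A single contact of higher order changes the outcome. In the circular billiard, take the analytic, strictly convex scatterer with support function
\begin{equation}\label{eq.flat}
h(\alpha)=a\,[1-\chi\sin^{2m}(\alpha/2)],
\end{equation}
where $m\ge2$ is an integer and $\chi>0$ is small. Then $u_q=a\chi\sin^{2m}(\pi/2q)$ for large $q$. By (B) and the last paragraph of Sec.~\ref{sec.II}, the billiard has only finitely many families, except on a set of $R$ of Hausdorff dimension $1/m$. This remains true if the scatterer is changed, or dispersing discs are added, in any compact region strictly inside $\Gamma_a$. The extension to finitely many contact points stated in Ref.~\cite{afmkr} therefore needs a further hypothesis, such as the one in (C).

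Such billiards often have no MUPOs at all. Let $K$ be any connected scatterer in the circular billiard that contains the center and has $\Psi(\infty)<\infty$, for example that of Eq.~(\ref{eq.flat}). A chord at distance $b$ from the center misses $K$ exactly when $h(\alpha)<b$, and this requires $b>0$. Put $x=a/R$. A MUPO $(q,\eta)$ of any depth then has
\[
x>\cos(\pi\eta/q)\ge\sin(\pi/2q)\ge1/q .
\]
If $x<x_1$ with $x_1$ small, only large periods $q>1/x_1$ can occur. For these, Eq.~(\ref{eq.circle}) requires $0<x-\cos(\pi\eta/q)<x_1u_q/a$. The fraction of parameters $x\in(0,x_1)$ with at least one MUPO is thus at most
\begin{equation}
\frac1a\sum_{q>1/x_1}\varphi(q)\,u_q ,
\end{equation}
which tends to zero with $x_1$. The MUPO-free parameters have positive measure, and density one as $a/R\to0$.

\section{Conclusions}\label{sec.VI}

The prevalence of MUPOs near the whispering gallery of a circular or elliptical billiard is decided by the series $\sum\varphi(q)u_q$, whatever the shape of the scatterer. When the series diverges, it also gives the number of families. For the billiards of Ref.~\cite{afmkr}, this turns the existence of infinitely many families into a logarithmic law with an explicit constant. Those billiards lie close to the threshold, since a shadow that is larger by a factor $\ln^{1+\varepsilon}(1/u)$ leaves only finitely many families for almost all parameters. The MUPO-free mushrooms of Refs.~\cite{dg,fine} require parameters in a set of measure zero, whereas the scatterers of Eq.~(\ref{eq.flat}) are MUPO-free on a set of positive measure.

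Several questions remain open. The two-sided count of Ref.~\cite{kmy} suggests that the exponent $2/3$ in Eq.~(\ref{eq.main}) can be lowered to $1/2$. In ellipses we have counted only the families near the critical caustic, and not those near the separatrix or those with hyperbolic caustics. Our results also concern only the orbits that avoid the scatterer, and make no claim about the ergodicity of the others. Finally, the MUPO-free scatterers offer a setting in which the stickiness of the border of the regular region, studied in Ref.~\cite{dettmann} for exceptional mushrooms, can be examined on a set of parameters of positive measure.

\end{document}
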